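\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\AR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Universal models and absolute retracts in abstract elementary classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the abstract elementary classes of modules that have universal models and limit models in large cardinals. The ring and the strong submodel relation are arbitrary, and we assume neither amalgamation nor closure under direct sums. We prove in ZFC:
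\begin{theorem*}
For every $\kappa$ there is $\rho$ such that the following are equivalent for every AEC of modules $\K$ with $\LS(\K)\le\kappa$.
\begin{enumerate}
\item $\K$ has a universal model in some cardinal $\lambda=\lambda^\rho$.
\item $\K$ has a universal model in every cardinal $\lambda=\lambda^\rho$.
\item $\K_{\ge\rho}$ is nonempty and has joint embedding, and each of its models extends to one that is a direct summand of all its strong extensions.
\end{enumerate}
\end{theorem*}
Under these conditions limit models exist in every $\lambda=\lambda^\rho$. Those of large cofinality are isomorphic to a single module $E\oplus G_\lambda$, and those of countable cofinality to $E\oplus G_\lambda^{(\omega)}$. We also show that finitely Butler groups fail amalgamation and have no limit models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a class of structures is in which cardinals it has a universal model. The classical sufficient condition is due to J\'onsson \cite{jon} and rests on amalgamation. For abstract elementary classes (AECs) of modules, limit models turn this condition into an effective tool.

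Mazari-Armida \cite{maz} began the algebraic study of limit models. He showed that among torsion-free abelian groups with pure embeddings, a limit model is algebraically compact exactly when its chain has uncountable cofinality. The method was then applied to first-order classes of modules with joint embedding and amalgamation \cite{kuma}, to abelian $p$-groups \cite{mazf}, and to classes closed under direct sums together with either pure-injective envelopes or pure submodules and pure quotients \cite{mazs}. It gives universal models whenever $\lambda^{|R|+\aleph_0}=\lambda$, and it shows that long limit models have some form of injectivity (see also \cite{maro}).

All these results concern classes with amalgamation. Without it, the known results are mostly negative and treat one class at a time. For instance, there is no universal locally finite group \cite{grsh} and no universal $\aleph_1$-free abelian group \cite{shbb,shu} in a cardinal $\lambda=\lambda^{\aleph_0}$. Other cardinals are studied in \cite{kosh,shn}. General AECs of modules can behave badly: Paolini and Shelah \cite{pash} constructed unstable ones consisting of torsion-free groups with pure embeddings.

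We show that one algebraic condition governs all AECs of modules. Call $M\in\K$ an \emph{absolute retract} if it is a direct summand of every $N$ with $M\lea N$. In the class of all modules, these are the injective modules if $\lea$ is inclusion, and the pure-injective modules if $\lea$ is purity. Among flat modules with pure embeddings they are the flat cotorsion modules.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{For every infinite cardinal $\kappa$ there is a cardinal $\rho$ such that the following are equivalent for every AEC of modules $\K$ with $\LS(\K)\le\kappa$.
\begin{enumerate}
\item $\K$ has a universal model in some $\lambda=\lambda^\rho$.
\item $\K$ has a universal model in every $\lambda$ such that $\lambda^\rho=\lambda$ or $\forall\mu<\lambda\,(\mu^\rho<\lambda)$.
\item $\K_{\ge\rho}$ is nonempty and has joint embedding, and each of its members has a $\K$-extension that is an absolute retract.
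\item For some $\lambda=\lambda^\rho$, $\K_\lambda$ has joint embedding and a limit model.
\item For every $\lambda=\lambda^\rho$, $\K_\lambda$ has joint embedding and a $(\lambda,\sigma)$-limit model for each limit ordinal $\sigma<\lambda^+$.
\end{enumerate}}
\medskip

Thus, in these cardinals, the method of limit models finds a universal model whenever one exists. Under GCH, a universal model in one regular cardinal above $\rho$ yields universal models in all cardinals above $\rho$ (Corollary \ref{gch}). This is an analogue for universality of Shelah's eventual categoricity conjecture, a proof of which was recently announced in \cite{oai}. The restriction to modules matters: by \cite{kosho} and Easton's theorem, the equivalence of (1) and (2) consistently fails for linear orders. Regularity matters too, since joint embedding alone gives universal models in all large strong limit cardinals of countable cofinality (Theorem \ref{cofomega}).

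The description of limit models in \cite{maz,kuma,mazs} also extends to this generality.

\medskip
\noindent\textbf{Corollary \ref{describe}.} \textit{Assume the conditions of Theorem \ref{main}. There are $E\in\K$ and, for each $\lambda=\lambda^\rho$, a module $G_\lambda$ such that every $(\lambda,\sigma)$-limit model $M$ satisfies:
\begin{enumerate}
\item If $\cf(\sigma)>\rho$, then $M\cong E\oplus G_\lambda$.
\item If $\cf(\sigma)=\omega$, then $M\cong E\oplus G_\lambda^{(\omega)}$.
\item $M$ is an absolute retract if and only if $M\cong E\oplus G_\lambda$.
\end{enumerate}}
\medskip

We obtain $\rho$ by a Hanf number argument and have no explicit bound for it. So our results do not replace the sharp bounds known for particular classes.

The proof passes through a condition on well-ordered direct systems of homomorphisms, which we call the cocone property. A black box derives it from universality. A transfinite iteration then uses it to push an extension back into its base, one element at a time.

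Several ingredients have earlier sources. The prediction argument is a form of Shelah's black box \cite{shbb}, and the modules it builds resemble the tree modules of \cite{sar}. The iteration is related to Enochs' construction of envelopes \cite{eno}. Lemma \ref{elim} is a variant of Shelah's quantifier elimination for modules \cite{shm} (see also \cite{ban}); we prove the form we need. Absolute retracts in varieties were studied by Taylor \cite{tay}. The only substantial result we use without proof is Fact \ref{sv}.

Section 2 fixes notation. Section 3 gives criteria for a pure extension to be strong. Section 4 produces absolute retracts, and Section 5 builds universal and limit models from them. Section 6 contains the main theorem. Section 7 answers the questions of \cite[\S5]{maz} on amalgamation and limit models for finitely Butler groups.

\section{Preliminaries}

\subsection{Basic notions}
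The axioms of an AEC are listed in \cite[\S1]{maz}. An \emph{AEC of modules} is an AEC in the language of left $R$-modules, for some ring $R$, all of whose members are modules. In particular $\LS(\K)\ge|R|+\aleph_0$. We use the standard fact that the Tarski--Vaught axioms, including smoothness, hold for directed unions.

We write $|M|$ for the cardinality of $M$, and $\lambda$ always denotes an infinite cardinal. Maps between modules are arbitrary homomorphisms unless they are called $\K$-embeddings. A map is \emph{over} $A$ if it fixes $A$ pointwise. We write $Y\oplus_AB$ for a pushout. A model $U\in\K_\lambda$ is \emph{universal} if every member of $\K_\lambda$ has a $\K$-embedding into $U$.

\begin{nota}
Fix an infinite cardinal $\kappa$ and an AEC of modules $\K$ with $\LS(\K)\le\kappa$. We discard the models of size less than $\kappa$. Put $\kappa_0=\kappa$ and $\kappa_{\alpha+1}=2^{2^{\kappa_\alpha}}$, with suprema at limits. Let
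\[\delta=\beth_2(\kappa)^{+++},\qquad \chi=\kappa_\delta,\qquad \theta=2^\chi,\qquad \nu=2^\theta.\]
These cardinals depend only on $\kappa$.
\end{nota}

\begin{fact}[{\cite[2.1]{shvi}}]\label{sv}
Suppose an AEC has L\"owenheim--Skolem number $\kappa$, a vocabulary of size at most $\kappa$, and no models of size less than $\kappa$. Then it is the class of models of a sentence of $\mathbb L_{\delta,\kappa^+}$ in the same vocabulary.
\end{fact}

The fact applies to $\K$. It also applies to the pairs $(N,b)$, where $b\in N^\kappa$ enumerates a strong submodel of $N\in\K$ and is named by constants. So one formula of $\mathbb L_{\delta,\kappa^+}$ expresses, in all $N\in\K$, that a $\kappa$-tuple enumerates a strong submodel.

\subsection{Limit models}
For $M\lea N$ in $\K_\lambda$, $N$ is \emph{universal over} $M$ if every $\K$-extension of $M$ of size $\lambda$ has a $\K$-embedding into $N$ over $M$. For a limit ordinal $\sigma<\lambda^+$, a \emph{$(\lambda,\sigma)$-limit model} is the union of a continuous $\lea$-chain $(M_i)_{i<\sigma}$ in $\K_\lambda$ with each $M_{i+1}$ universal over $M_i$. The following is standard. We recall the proof to show that it does not use amalgamation.

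\begin{fact}\label{lim}
If $\K_\lambda$ has joint embedding, then its limit models are universal, and two of them whose lengths have the same cofinality are isomorphic.
\end{fact}
\begin{proof}
Every member of $\K_\lambda$ embeds in a $\K$-extension of $M_0$ of size $\lambda$, and so in $M_1$. For the second assertion, pass to subchains $(M_i)$ and $(N_i)$ of equal length. We build increasing $\K$-embeddings $f_i:M_i\to N_{i+1}$, taking unions at limits. Given $f_i$, universality gives $\K$-embeddings $g:N_{i+1}\to M_{i+1}$ with $gf_i=\mathrm{id}$ and $f_{i+1}:M_{i+1}\to N_{i+2}$ with $f_{i+1}g=\mathrm{id}$. Then $\bigcup f_i$ is an isomorphism.
\end{proof}

\subsection{Infinitary purity}
Let $\mu\ge\kappa$. A \emph{$\mu$-formula} is an existentially quantified system of at most $\mu$ homogeneous linear equations in at most $\mu$ variables. Such formulas define subgroups and are preserved by homomorphisms. They are closed under conjunctions of size $\mu$, and there are $2^\mu$ of them up to renaming variables. The \emph{$\mu$-type} of a tuple over a set $S$ is the set of $\mu$-formulas with parameters in $S$ that it satisfies.

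A submodule $A\subseteq B$ is \emph{$\mu$-pure} if tuples from $A$ satisfy the same $\mu$-formulas in $A$ and in $B$. Equivalently, the quotient map $B\to B/A$ has a section over every submodule of $B/A$ of size at most $\mu$. In that case we call $B/A$ a \emph{$\mu$-pure quotient} of $B$. The $\mu$-pure inclusions are closed under composition and pushout.

If $A$ is $\theta$-pure in $B$, then every $c\in(B/A)^\chi$ has a lift with the same $\chi$-type. Indeed, take a section over a submodule containing $c$ and witnesses for all the $\chi$-formulas that $c$ satisfies.

\begin{defin}
For a submodule $A\subseteq B$, write $A\sqsubseteq_\mu B$ if for each $b\in B^\mu$ there is $b'\in A^\mu$ with the same $\mu$-type in $B$ such that $b'_j=b_j$ whenever $b_j\in A$.
\end{defin}

If $A\sqsubseteq_\mu B$, then $A$ is $\mu$-pure in $B$. Closing off in $\mu^+$ steps gives two L\"owenheim--Skolem statements. A subset of $B$ of size at most $2^\mu$ lies in a $\mu$-pure submodule of size at most $2^\mu$. If $\lambda^{2^\mu}=\lambda$, a subset of size at most $\lambda$ lies in some $A\sqsubseteq_\mu B$ of size at most $\lambda$.

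\section{Pure extensions}

Since $\K$ need not be closed under any algebraic construction, we first need ways to recognize its members.

\subsection{Elimination of quantifiers}

\begin{lemma}\label{elim}
Every module $M$ has a subset $S$ of size at most $\chi$ with the following property. If $M\sqsubseteq_\chi P$, and $b\in P^\kappa$ and $b'\in M^\kappa$ have the same $\chi$-type over $S$, then $(P,b)$ and $(M,b')$ satisfy the same formulas of $\mathbb L_{\delta,\kappa^+}$.
\end{lemma}
\begin{proof}
Choose a continuous increasing chain $(S_\alpha)_{\alpha\le\delta}$ of subsets of $M$, with $|S_\alpha|\le\kappa_\alpha$, such that:
\begin{itemize}
\item[$(*)$] For every $g\in M^\kappa$ and $Z\subseteq S_{\alpha+1}$ of size at most $2^{\kappa_\alpha}$, some tuple from $S_{\alpha+1}$ has the same $\kappa_\alpha$-type over $Z$ as $g$.
\end{itemize}
There are at most $\kappa_{\alpha+1}$ types over each $Z$, and $\kappa_{\alpha+1}^{2^{\kappa_\alpha}}=\kappa_{\alpha+1}$. So $S_{\alpha+1}$ is obtained by closing off in $(2^{\kappa_\alpha})^+$ steps. If $M\sqsubseteq_\chi P$, then $(*)$ also holds for $g\in P^\kappa$. Put $S=S_\delta$. It suffices to prove the following.

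\underline{Claim}: Let $M\sqsubseteq_\chi P$ and $M\sqsubseteq_\chi Q$. If tuples $a$ from $P$ and $b$ from $Q$, of length less than $\kappa^+$, have the same $\kappa_\alpha$-type over $S_\alpha$, then they satisfy the same formulas of $\mathbb L_{\infty,\kappa^+}$ of quantifier rank at most $\alpha$.

\underline{Proof of Claim}: We use induction on $\alpha\le\delta$. The zero and limit cases are immediate. Suppose $a$ and $b$ have the same $\kappa_{\alpha+1}$-type over $S_{\alpha+1}$, and let $a'\in P^\kappa$. By symmetry, it is enough to find $b'$ such that $a'a$ and $b'b$ have the same $\kappa_\alpha$-type over $S_\alpha$.

Let $\Phi$ be the $\kappa_\alpha$-type of $a'a$ over $S_\alpha$. Its conjunction is a $\kappa_{\alpha+1}$-formula, so there is $b''$ with $Q\models\Phi(b'',b)$. Let $\Psi\supseteq\Phi$ be the $\kappa_\alpha$-type of $b''b$ over $S_{\alpha+1}$. It has at most $\kappa_{\alpha+1}$ members, so there is $a''$ with $P\models\Psi(a'',a)$. Put $g=a'-a''$. By $(*)$, choose tuples $g_j$ from $S_{\alpha+1}$, for $j<(2^{\kappa_\alpha})^+$, such that $g_j$ has the same $\kappa_\alpha$-type as $g$ over the earlier $g_i$.

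Let $s$ enumerate $S_\alpha$. If $\varphi(x',x,s)\in\Phi$, then $\varphi(g,0,0)$ holds, hence so does $\varphi(g_j,0,0)$. Therefore $Q\models\Phi(b''+g_j,b)$ for every $j$.

Now suppose that a $\kappa_\alpha$-formula $\psi$ holds of both $(b''+g_i,b,s)$ and $(b''+g_j,b,s)$, where $i<j$. Subtraction gives $\psi(g_j-g_i,0,0)$, so $P\models\psi(g-g_i,0,0)$. The choice of $\Psi$ gives $P\models\psi(a''+g_i,a,s)$. Adding, we get $\psi(a',a,s)$. So each of the at most $2^{\kappa_\alpha}$ formulas outside $\Phi$ holds of $(b''+g_j,b)$ for at most one $j$. Hence $b'=b''+g_j$ works for some $j$. $\dagger_{\text{Claim}}$
\end{proof}

\begin{cor}\label{strong}
If $M\sqsubseteq_\chi P$ and one of $M,P$ is in $\K$, then both are, and $M\lea P$.
\end{cor}
\begin{proof}
By Lemma \ref{elim} and Fact \ref{sv}, both are in $\K$, and the strong submodels of $M$ of size $\kappa$ are strong in $P$. Their directed union is $M$.
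\end{proof}

\subsection{Absorption}

\begin{defin}
A module $M$ \emph{absorbs} a module $X$ if for each $c\in X^\chi$ there are $c_i\in M^\chi$, for $i<\theta^+$, such that for every $\chi$-formula $\varphi$:
\begin{itemize}
\item If $X\models\varphi(c)$, then $M\models\varphi(c_i)$ for all $i$.
\item If $X\not\models\varphi(c)$, then $M\not\models\varphi(c_i-c_k)$ for all $i\ne k$.
\end{itemize}
We call the $c_i$ \emph{witnesses} for $c$.
\end{defin}

\begin{lemma}\label{abs}\
\begin{enumerate}
\item If $M$ absorbs $X$, then so does every module in which $M$ is $\chi$-pure.
\item If $M$ absorbs $X$, then it absorbs the $\theta$-pure submodules and $\theta$-pure quotients of $X$. In particular, it absorbs the direct summands of $X$.
\item If $M\sqsubseteq_\theta N$, then $M$ absorbs $N/M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. For (2), every $\chi$-type realized in such a submodule or quotient is realized in $X$.

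For (3), lift $c$ to $\tilde c\in N^\chi$ with the same $\chi$-type. Choose $c_i\in M^\chi$ recursively with the same $\chi$-type as $\tilde c$ over the earlier $c_k$. If $k<i$ and $\varphi(c_i-c_k)$ holds, then so does $\varphi(\tilde c-c_k)$. Passing to $N/M$ gives $\varphi(c)$.
\end{proof}

We will use parts (1) and (2) without further mention.

\begin{lemma}\label{ext}
Let $N\in\K$ be $\theta$-pure in $P$. If $P/N$ is a direct sum of modules absorbed by $N$, then $P\in\K$ and $N\lea P$. If $N$ absorbs $P/N$ itself, then moreover $N\sqsubseteq_\chi P$.
\end{lemma}
\begin{proof}
Suppose first that $N$ absorbs $P/N$. Let $b\in P^\chi$ have image $c$ in $P/N$. Take a lift $\tilde c$ of $c$ with the same $\chi$-type, and witnesses $c_i$ for $c$. We show:
\begin{itemize}
\item[$(**)$] For all but at most $\theta$ indices $i$, the tuple $b-\tilde c+c_i\in N^\chi$ has the same $\chi$-type as $b$.
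\end{itemize}
Fix a $\chi$-formula $\varphi$. If $\varphi(c)$ holds, then so do $\varphi(\tilde c)$ and $\varphi(c_i)$, and thus $\varphi(b)$ is equivalent to $\varphi(b-\tilde c+c_i)$. If $\varphi(c)$ fails, then $\varphi(b)$ fails, and $\varphi(b-\tilde c+c_i)$ holds for at most one $i$. There are $\theta$ formulas, so $(**)$ follows.

At any coordinate where $b$ lies in $N$, the tuples $c$, $\tilde c$ and $c_i$ vanish. Hence $N\sqsubseteq_\chi P$, and Corollary \ref{strong} applies.

In general, write $P/N=\bigoplus_jX_j$, and let $P_s$ be the preimage of $\bigoplus_{j\in s}X_j$ for finite $s$. Then $N$ is $\theta$-pure in $P_s$, and for $j\notin s$ the module $P_s$ is $\theta$-pure in $P_{s\cup\{j\}}$ with quotient $X_j$. By the first case, the $P_s$ form a $\lea$-directed system. Its union is $P$.
\end{proof}

\begin{lemma}\label{push}
Let $A\lea Y$, and let $E\subseteq A$ be $\chi$-pure in $Y$. Suppose that $A$ is $\theta$-pure in $B$ and that $E$ absorbs $B/A$. Then $B$ and $Y$ are strong submodels of $P=Y\oplus_AB$.
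\end{lemma}
\begin{proof}
By Lemma \ref{ext}, $A\sqsubseteq_\chi B$ and $Y\sqsubseteq_\chi P$, and both inclusions are strong. Let $S_A$ and $S_Y$ be the sets given by Lemma \ref{elim} for $A$ and $Y$.

Let $b\in B^\kappa$ enumerate a strong submodel of $B$, and let $c$ be its image in $B/A=P/Y$. A lift $\tilde c$ in $B$ with the same $\chi$-type as $c$ also has that type in $P$. Choose witnesses $c_i$ in $E$. Apply $(**)$ to $b$ followed by an enumeration of $S_A$, and also to $b$ followed by an enumeration of $S_Y$, padding $\tilde c$ and $c_i$ with zeros. We obtain one tuple $b'=b-\tilde c+c_i$ from $A$ such that:
\begin{itemize}
\item $b'$ in $A$ and $b$ in $B$ have the same $\chi$-type over $S_A$;
\item $b'$ in $Y$ and $b$ in $P$ have the same $\chi$-type over $S_Y$.
\end{itemize}
By Lemma \ref{elim}, $b'$ enumerates a strong submodel of $A$, hence of $Y$. By the same lemma, $b$ enumerates a strong submodel of $P$. Taking the directed union gives $B\lea P$.
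\end{proof}

\begin{cor}\label{large}
A model $M\in\K$ with $|M|>2^\nu$ has $\K$-extensions of every cardinality $\lambda\ge|M|$.
\end{cor}
\begin{proof}
Take $A\sqsubseteq_\theta M$ of size at most $2^\nu$. Then $X=M/A$ is nonzero and absorbed by $M$, so $M\lea M\oplus X^{(\lambda)}$ by Lemma \ref{ext}.
\end{proof}

\subsection{Generic models}

\begin{defin}
A model $E\in\K$ is \emph{closed} if it is $\nu$-pure in every $\K$-extension. It is \emph{generic} if it is closed and $E\sqsubseteq_\nu N$ for every closed $N$ with $E\lea N$.
\end{defin}

Absolute retracts are closed. By Lemma \ref{abs}(3), a generic model $E$ absorbs $N/E$ for each closed $\K$-extension $N$.

\begin{lemma}
Every $M\in\K$ has a generic $\K$-extension.
\end{lemma}
\begin{proof}
Build a continuous chain $(M_\alpha)_{\alpha<\nu^+}$ starting with $M$. To obtain $M_{\alpha+1}$, run through all systems of at most $\nu$ linear equations over $M_\alpha$. For each one, pass to a $\K$-extension that solves it, if there is one. The union of the chain is closed. So closed extensions exist.

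Now build another such chain, with closed models at successor stages. This time run through all $\nu$-types of $\nu$-tuples over subsets of $M_\alpha$ of size at most $\nu$. For each one, pass to a closed extension containing a tuple with exactly that type, if there is one. The union $E$ is closed, since each subset of size $\nu$ lies in a closed member of the chain. The $\nu$-type of a tuple in a closed model does not change in $\K$-extensions. It follows that $E\sqsubseteq_\nu N$ for every closed $\K$-extension $N$.
\end{proof}

\section{Absolute retracts}

\begin{defin}
A model $A\in\K$ has the \emph{cocone property} if the following holds. Let $\sigma>0$ be an ordinal, and let $(Y_\alpha,f_{\alpha\beta})_{\alpha\le\beta<\sigma}$ be a direct system of modules containing $A$ and of homomorphisms over $A$. Suppose that $A$ is $\theta$-pure in each $Y_\alpha$ and absorbs each $Y_\alpha/A$. Then there are a $\K$-extension $N$ of $A$ and homomorphisms $c_\alpha:Y_\alpha\to N$ over $A$ such that $c_\beta f_{\alpha\beta}=c_\alpha$ for $\alpha\le\beta$.
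\end{defin}

The system need not be continuous, and its maps need not be injective.

\subsection{A black box}

\begin{lemma}\label{box}
Let $\sigma$ be a limit ordinal and $(D_\alpha)_{\alpha<\sigma}$ an increasing chain of submodules of a module $B$, with $D_0\ne B$. Let $\tau$ be an automorphism of $D=\bigcup D_\alpha$ with $\tau[D_\alpha]=D_\alpha$ for all $\alpha$. Suppose $\lambda^{|B|+|\sigma|}=\lambda$, and let $U$ be a module of size at most $\lambda$. Then there is a module $T$ of size $\lambda$, generated by the images of monomorphisms $e_\eta:B\to T$ for $\eta\in\lambda^\sigma$, such that:
\begin{enumerate}
\item The $e_\eta$ agree on the elements of $D_0$ fixed by $\tau$.
\item Put $T_s=\sum_{\eta\in s}e_\eta[B]$ for finite nonempty $s$. If $\xi\notin s$, the inclusion $T_s\subseteq T_{s\cup\{\xi\}}$ is a pushout of one of the inclusions $D_\alpha\subseteq B$.
\item For every homomorphism $F:T\to U$ there are $\eta$ and a homomorphism $g:B\to U$ such that $Fe_\eta\rest D=g\tau$.
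\end{enumerate}
\end{lemma}
\begin{proof}
For each $\alpha$, code the members of $\Hom(D_\alpha,U)$ by ordinals below $\lambda$. Put $\tau_\eta=\tau$ if there is $g:B\to U$ such that $\eta(\alpha)$ codes $g\rest D_\alpha$ for all $\alpha$. Otherwise put $\tau_\eta=\mathrm{id}_D$. Let $T$ be the direct sum of copies $e_\eta[B]$ of $B$, modulo the relations
\[e_\eta\tau_\eta^{-1}(d)=e_\xi\tau_\xi^{-1}(d)\qquad(d\in D_\alpha,\ \eta\rest\alpha=\xi\rest\alpha).\]
The case $\alpha=0$ gives (1).

For the moment, let $T_s$ be given by the same presentation restricted to $s$. For $\xi\notin s$, let $\alpha$ be the largest ordinal such that $\xi\rest\alpha=\eta\rest\alpha$ for some $\eta\in s$. All relations involving $\xi$ follow from those between $\xi$ and this $\eta$ on $D_\alpha$, together with the relations of $T_s$. So $T_s\to T_{s\cup\{\xi\}}$ is a pushout of $D_\alpha\subseteq B$, and in particular it is injective. Since $T$ is the direct limit of the $T_s$, the $e_\eta$ are injective and (2) holds. Copies with different values $\eta(0)$ meet only in $D_0$, so $|T|=\lambda$.

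Given $F$, define $\eta$ recursively by letting $\eta(\alpha)$ code $Fe_\eta\tau_\eta^{-1}\rest D_\alpha$. This is legitimate because that map depends only on $\eta\rest\alpha$. If $\tau_\eta$ were defined by the second clause, then $g=Fe_\eta$ would satisfy the first clause, a contradiction. So the first clause holds for some $g$. Then $\tau_\eta=\tau$ and $g\rest D=Fe_\eta\tau^{-1}$, which gives (3).
\end{proof}

Say that $\K$ has \emph{many universal models} if for every cardinal $\mu$ it has a universal model in some $\lambda=\lambda^\mu$.

\begin{prop}\label{cocone}
A model $A\in\K$ has the cocone property in each of the following cases:
\begin{enumerate}
\item $\K$ has many universal models.
\item $A$ is an absolute retract.
\item $\K$ has amalgamation.
\end{enumerate}
\end{prop}
\begin{proof}
Take a system $(Y_\alpha,f_{\alpha\beta})_{\alpha\le\beta<\sigma}$ as in the definition, and put $X_\alpha=Y_\alpha/A$. If $\sigma$ is a successor, the last module serves as $N$ by Lemma \ref{ext}. So assume that $\sigma$ is a limit. We may also assume that some $X_\alpha$ is nonzero.

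Let $P$ be the direct sum of the $Y_\alpha$ amalgamated over $A$. Let $Z_\alpha\subseteq P$ be generated by the elements $y-f_{\beta\alpha}(y)$, for $\beta<\alpha$ and $y\in Y_\beta$. The $Z_\alpha$ increase with $\alpha$. We need a homomorphism over $A$, from $P$ to a $\K$-extension of $A$, that kills $Z=\bigcup Z_\alpha$.

The quotient $P/Z_\alpha$ is the amalgamated sum of the $Y_\beta$ with $\beta\ge\alpha$. Thus $A\cap Z_\alpha=0$, and
\[Z_\alpha\cong\bigoplus_{\beta<\alpha}X_\beta,\qquad P/(A\oplus Z_\alpha)\cong\bigoplus_{\beta\ge\alpha}X_\beta.\]
Let $B=P\oplus_AP$, with canonical maps $j_1,j_2:P\to B$. Put $D_\alpha=A\oplus j_1[Z_\alpha]\oplus j_2[Z_\alpha]$, so that $D_0=A$. Then $B/D_\alpha$ is a direct sum of copies of the $X_\beta$. A submodule of it of size at most $\theta$ lifts to $B$, one summand at a time. Hence $D_\alpha$ is $\theta$-pure in $B$. By Lemma \ref{ext}, $A\lea D_\alpha\lea B$, and so $D=\bigcup D_\alpha\lea B$. Define an automorphism of $D$ by
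\[\tau(a+j_1z+j_2z')=a+j_1z+j_2(z+z').\]

\underline{Claim}: There are a $\K$-extension $N$ of $A$ and homomorphisms $g,g':B\to N$ over $A$ with $g'\rest D=g\tau$.

\underline{Proof of Claim}: In case (3), amalgamate the inclusion $D\to B$ with its composite with $\tau$.

Otherwise take $\lambda=\lambda^{|B|+|\sigma|}$ and apply Lemma \ref{box}. In case (1) we choose $\lambda$ so that there is a universal $U\in\K_\lambda$. In case (2) we use $U=A$. The $e_\eta$ agree on $A$, so we may regard $A$ as a submodule of $T$. By Lemma \ref{box}(2) and induction, $A$ is $\theta$-pure in every $T_s$, and Lemma \ref{ext} gives $A\lea T_s\lea T_{s\cup\{\xi\}}$. Therefore $A\lea T\in\K_\lambda$.

In case (1), let $F:T\to U$ be a $\K$-embedding, and identify $A$ with its image. In case (2), let $F:T\to A$ be a retraction. Lemma \ref{box}(3) gives $g$ and $g'=Fe_\eta$, with $N=U$. Both are over $A$, since $\tau$ fixes $A$. $\dagger_{\text{Claim}}$

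The homomorphism $gj_1+gj_2-g'j_1:P\to N$ is over $A$ and kills $Z$.
\end{proof}

\subsection{Constructing retractions}
The next result turns $\nu$-purity into splitting, with no bound on the size of the modules.

\begin{theorem}\label{split}
Let $E\lea N$, where $E$ is generic and $N$ is closed. Suppose that $N$ has a $\K$-extension with the cocone property. Then every $\nu$-pure submodule $A$ of $N$ that contains $E$ is a direct summand of $N$.
\end{theorem}
\begin{proof}
Call a module $Y\supseteq A$ \emph{admissible} if $A$ is $\theta$-pure in $Y$ and $E$ absorbs $Y/A$. We make two observations.

(a) If $N'$ is a closed $\K$-extension of $N$, then $A$ is $\nu$-pure in $N'$ and $N'$ is admissible. Indeed, $N$ is $\nu$-pure in $N'$, and $N'/A$ is a $\theta$-pure quotient of $N'/E$, which $E$ absorbs.

(b) Every nonempty well-ordered direct system of admissible modules over $A$ has a compatible family of maps over $A$ into a closed $\K$-extension of $N$. To see this, let $N^*$ be a $\K$-extension of $N$ with the cocone property. Apply that property to the pushouts $N^*\oplus_AY_\alpha$, and enlarge the resulting model to a closed one.

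Enumerate $N$ as $\{a_\alpha:\alpha<\gamma\}$. We construct a direct system $(N_\alpha,f_{\alpha\beta})_{\alpha\le\beta\le\gamma}$ of closed $\K$-extensions of $N$ and homomorphisms over $A$, such that $N_0=N$ and
\[f_{0,\alpha+1}(a_\alpha)\in A\qquad(\alpha<\gamma).\]
Limit stages are provided by (a) and (b).

Given $N_\alpha$, choose a $\theta$-pure submodule $C$ of $N_\alpha/A$, of size at most $2^\theta=\nu$, that contains the coset of $f_{0\alpha}(a_\alpha)$. By (a), there is a section $s:C\to N_\alpha$. Let $Y=N_\alpha/s[C]$. Then $A$ embeds in $Y$, and the image of $f_{0\alpha}(a_\alpha)$ lies in $A$. The module $Y/A=(N_\alpha/A)/C$ is absorbed by $E$. Its submodules of size at most $\theta$ lift to $N_\alpha/A$, then to $N_\alpha$, and hence to $Y$. So $Y$ is admissible. By (b), $Y$ maps over $A$ to a closed $\K$-extension $N_{\alpha+1}$ of $N$. Let $f_{\alpha,\alpha+1}$ be the composite $N_\alpha\to Y\to N_{\alpha+1}$.

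The map $f_{0\gamma}$ fixes $A$ and sends all of $N$ into $A$. It is the required retraction.
\end{proof}

\begin{cor}\label{genret}
If $E$ is generic and each $\K$-extension of $E$ has a $\K$-extension with the cocone property, then $E$ is an absolute retract.
\end{cor}
\begin{proof}
Given $E\lea Y$, take a closed $\K$-extension $N$ of $Y$. By Theorem \ref{split}, $E$ is a direct summand of $N$, and so of $Y$.
\end{proof}

\section{Universal models and limit models}

Throughout this section we assume the following.

\begin{hyp}\label{hyp}
$E$ is a generic model with $|E|>2^\nu$, and every $\K$-extension of $E$ has a $\K$-extension with the cocone property.
\end{hyp}

Put $\rho_E=|E|^{2^\nu}$, and let $\AR$ be the class of absolute retracts $A$ with $E\lea A$. By Corollary \ref{genret}, $E$ and all its generic $\K$-extensions belong to $\AR$. For $A\in\AR$ we have $A\cong E\oplus A/E$, and $E$ absorbs $A/E$. An \emph{$\AR$-union} is the union of a nonempty well-ordered $\lea$-chain in $\AR$.

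\subsection{Basic properties}

\begin{lemma}\label{basic}
Let $B\in\AR$.
\begin{enumerate}
\item If $E\subseteq A\sqsubseteq_\nu B$, then $A\in\AR$. Consequently, if $\lambda^{2^\nu}=\lambda$, every $\K$-extension of $E$ of size at most $\lambda$ has a $\K$-extension in $\AR$ of size at most $\lambda$.
\item If $A\in\AR$, then $A\lea A\oplus B/E\in\AR$.
\item If $D\lea B$ is an $\AR$-union and $A\in\AR$, then every homomorphism $f:D\to A$ extends to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Corollary \ref{strong} and coherence give $E\lea A\lea B$. By Theorem \ref{split}, $B=A\oplus X$ for some $X$, and $E$ absorbs $X$. If $A\lea Y$, then $B\lea Y\oplus X$ by Lemma \ref{push}. So $B$, and hence $A$, is a direct summand of $Y\oplus X$. Thus $A$ is a direct summand of $Y$. For the consequence, pass to a generic extension and then to a $\sqsubseteq_\nu$-submodule of size at most $\lambda$.

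(2) Write $A=E\oplus A'$ and $X=B/E$. Lemma \ref{ext} gives $A\lea A\oplus X$. It suffices to show that $A\oplus X$ is a direct summand of each of its $\K$-extensions $N\in\AR$. Write $N=A\oplus N'$. Replacing $X$ by the isomorphic module $(A\oplus X)\cap N'$, we may assume $X\subseteq N'$. Since $E$ absorbs $A'$ and $N'$, Lemma \ref{ext} gives
\[E\oplus X\lea A\oplus X\lea N\qquad\text{and}\qquad E\oplus N'\lea N.\]
By coherence, $E\oplus X\lea E\oplus N'$. This inclusion splits because $E\oplus X\cong B$. Adding $A'$ to both sides finishes the proof.

(3) Write $D=\bigcup D_\alpha$ with $D_\alpha\in\AR$, and let $Y_\alpha=A\oplus_{D_\alpha}B$ be the pushout along $f\rest D_\alpha$. These modules form a direct system over $A$. Each $D_\alpha$ is a direct summand of $B$, so $Y_\alpha\cong A\oplus B/D_\alpha$, and $A$ absorbs $B/D_\alpha$. By Proposition \ref{cocone}(2), followed by a retraction onto $A$, there are compatible maps $Y_\alpha\to A$ over $A$. The composite $B\to Y_\alpha\to A$ does not depend on $\alpha$ and extends $f$.
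\end{proof}

\subsection{Universal models}

\begin{theorem}\label{G}
If $\lambda^{\rho_E}=\lambda$, there is a module $G$ of size $\lambda$ such that $E\oplus G\in\AR$ and $B/E$ is isomorphic to a direct summand of $G$ for every $B\in\AR$ of size at most $\lambda$.
\end{theorem}
\begin{proof}
Up to isomorphism, there are at most $2^{\rho_E}\le\lambda$ modules $W$ of size at most $\rho_E$ with $E\oplus W\in\AR$. List them as $(W_j)_{j<\lambda}$, each $\lambda$ times. Using Lemma \ref{basic}, build a $\lea$-chain $(U_j)_{j\le\lambda}$ in $\AR$ of models of size at most $\lambda$. Put $U_0=E$ and $U_{j+1}=U_j\oplus W_j$, and at a limit stage take any extension of the preceding union in $\AR$ of size at most $\lambda$. Let $U=U_\lambda$ and $G=U/E$.

Fix $B\in\AR$ of size at most $\lambda$. Let $\mathcal S$ consist of the $A\in\AR$ with $A\lea B$ and $|A|\le\rho_E$. Then $|\mathcal S|\le\lambda$. By Lemma \ref{basic}(1), each subset of $B$ of size at most $\nu$ lies in a member of $\mathcal S$. For $A\in\mathcal S$, write $A=E\oplus W_A$, and choose distinct indices $j(A)$ with $W_{j(A)}\cong W_A$.

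Define $h:U\to B$ over $E$ by recursion along the chain. Map $W_{j(A)}$ isomorphically onto $W_A$, map the other $W_j$ to zero, and use Lemma \ref{basic}(3) at limits. The induced map $U\to B/E$ is onto and has a section over every submodule of size at most $\nu$. So its kernel is $\nu$-pure in $U$, and it contains $E$. By Theorem \ref{split} the kernel is a direct summand of $U$. Hence $B/E$ is isomorphic to a direct summand of $G$.

By Corollary \ref{large} we can take $|B|=\lambda>|E|$, so $|G|=\lambda$.
\end{proof}

\begin{lemma}\label{over}
Let $\lambda$ and $G$ be as in Theorem \ref{G}, and let $D\lea A\in\AR$, where $D$ is an $\AR$-union. Then every $\K$-extension of $D$ of size at most $\lambda$ has a $\K$-embedding into $A\oplus G$ over $D$.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(1), we may assume that the extension is some $B\in\AR$. Lemma \ref{basic}(3) gives homomorphisms $f:A\to B$ and $g:B\to A$ over $D$. Define
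\[j:B\to A\oplus B/E,\qquad j(b)=\bigl(g(b),\ b-fg(b)+E\bigr).\]
Then $j(d)=(d,0)$ for $d\in D$. The automorphism $(a,x)\mapsto(a,x+f(a)+E)$ turns $j$ into $j'(b)=(g(b),b+E)$.

Write $A=E\oplus A'$. Since $g$ fixes $E$, the map $j'$ is injective and $A\oplus B/E=j'[B]\oplus A'$. By Lemma \ref{ext}, $j'$ is a $\K$-embedding, and therefore so is $j$. By the same lemma and Theorem \ref{G}, $A\oplus B/E$ has a $\K$-embedding into $A\oplus G$ over $A$.
\end{proof}

\begin{cor}\label{univ}
Suppose $\K_{\ge|E|}$ has joint embedding. If $\lambda^{\rho_E}=\lambda$ or $\forall\mu<\lambda\,(\mu^{\rho_E}<\lambda)$, then $\K$ has a universal model of size $\lambda$.
\end{cor}
\begin{proof}
Every member of $\K_\lambda$ embeds in a $\K$-extension of $E$ of size $\lambda$. So if $\lambda^{\rho_E}=\lambda$, then $E\oplus G$ is universal by Lemma \ref{over}.

Otherwise $\lambda$ is singular. Choose an increasing cofinal sequence $(\lambda_i)_{i<\cf(\lambda)}$ with $\lambda_i^{\rho_E}=\lambda_i\ge\cf(\lambda)$, and let $G_i$ be given by Theorem \ref{G} for $\lambda_i$. Put $U_i=A_i\oplus G_i$, where $A_i\in\AR$ has size at most $\lambda_i$ and is a $\K$-extension of all earlier $U_j$.

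Given $M\in\K_\lambda$, we may assume $M\lea B\in\AR$. Choose increasing $B_i\sqsubseteq_\nu B$ containing $E$, with $|B_i|\le\lambda_i$ and $M\subseteq\bigcup B_i$. The $B_i$ belong to $\AR$, so Lemma \ref{over} gives increasing $\K$-embeddings $B_i\to U_i$ over $E$. By coherence $M\lea\bigcup B_i$. Hence $\bigcup U_i$ is universal.
\end{proof}

\subsection{Limit models}
Call $L\in\AR\cap\K_\lambda$ \emph{full} if $L\oplus B/E\cong L$ for all $B\in\AR\cap\K_\lambda$.

\begin{theorem}\label{limits}
Suppose $\lambda^{\rho_E}=\lambda$ and $\K_\lambda$ has joint embedding. There is a full model $E\oplus G_\lambda$ of size $\lambda$, unique up to isomorphism. For every limit ordinal $\sigma<\lambda^+$ there is a $(\lambda,\sigma)$-limit model, and every such model $M$ satisfies:
\begin{enumerate}
\item If $\cf(\sigma)>\nu$, then $M\cong E\oplus G_\lambda$.
\item If $\cf(\sigma)=\omega$, then $M\cong E\oplus G_\lambda^{(\omega)}$.
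\item $M$ is an absolute retract if and only if $M\cong E\oplus G_\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $L$ and $L'$ are full, then
\[L\cong L\oplus L'/E\cong E\oplus L/E\oplus L'/E\cong L'\oplus L/E\cong L'.\]

Let $G$ be as in Theorem \ref{G}. Call a continuous chain $(M_i)_{i<\sigma}$ in $\K_\lambda$ \emph{standard} if $M_0\in\AR$ and, for each $i$, $M_{i+1}=A_i\oplus G$ for some $A_i\in\AR$ with $M_i\lea A_i$. Such chains exist by Lemma \ref{basic}. Each $M_i$ is an $\AR$-union, so by Lemma \ref{over} the union of a standard chain is a $(\lambda,\sigma)$-limit model. By Fact \ref{lim}, we may assume that $M$ is such a union.

Let $X=B/E$ with $B\in\AR\cap\K_\lambda$. By Lemmas \ref{push} and \ref{basic}(2), the chain $(M_i\oplus X)_{i<\sigma}$ is also standard, as witnessed by the $A_i\oplus X$. So $M\oplus X\cong M$ by Fact \ref{lim}. Thus $M$ is full whenever it is an absolute retract.

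If $\cf(\sigma)>\nu$, each subset of $M$ of size $\nu$ lies in some $M_{i+1}\in\AR$. Hence $M$ is closed. By Theorem \ref{split}, it is a direct summand of each of its closed $\K$-extensions, so it is an absolute retract. This proves that a full model exists, and it proves (1) and (3).

Finally, take such an $M$ and put $G_\lambda=M/E$. Since $M_1$ is a direct summand of $M$, the module $G$ is a direct summand of $G_\lambda$. So $G_\lambda$ also satisfies the conclusion of Theorem \ref{G}. Using it in place of $G$, the chain $(E\oplus G_\lambda^{n+1})_{n<\omega}$ is standard. Now (2) follows from Fact \ref{lim}.
\end{proof}

\section{The universality spectrum}

We no longer assume Hypothesis \ref{hyp}.

\begin{theorem}\label{main}
For every infinite cardinal $\kappa$ there is a cardinal $\rho$ such that the following are equivalent for every AEC of modules $\K$ with $\LS(\K)\le\kappa$.
\begin{enumerate}
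\item $\K$ has a universal model in some $\lambda=\lambda^\rho$.
\item $\K$ has a universal model in every $\lambda$ such that $\lambda^\rho=\lambda$ or $\forall\mu<\lambda\,(\mu^\rho<\lambda)$.
\item $\K_{\ge\rho}$ is nonempty and has joint embedding, and each of its members has a $\K$-extension that is an absolute retract.
\item For some $\lambda=\lambda^\rho$, $\K_\lambda$ has joint embedding and a limit model.
\item For every $\lambda=\lambda^\rho$, $\K_\lambda$ has joint embedding and a $(\lambda,\sigma)$-limit model for each limit ordinal $\sigma<\lambda^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first attach a cardinal $\rho(\K)$ to each class.

Suppose $\K$ has many universal models. By Corollary \ref{large}, any two models of size greater than $2^\nu$ extend to models of a size in which there is a universal model. So $\K_{>2^\nu}$ has joint embedding. By Proposition \ref{cocone}(1), every model has the cocone property. Choose a generic $E$ of least cardinality above $2^\nu$, and put $\rho(\K)=\rho_E$. Hypothesis \ref{hyp} holds. By Corollary \ref{univ}, Corollary \ref{genret} and Theorem \ref{limits}, conditions (2), (3) and (5) hold for every $\rho\ge\rho(\K)$.

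If $\K$ does not have many universal models, let $\rho(\K)$ be the least $\mu$ such that $\K$ has no universal model in any $\lambda=\lambda^\mu$.

The class $\K_{\ge\kappa}$ is determined by its ring, which has size at most $\kappa$, and by $(\K_\kappa,\lea)$. Up to isomorphism these data range over a set. So there is $\rho>2^\nu$ with $\rho\ge\rho(\K)$ for all $\K$.

For this $\rho$, condition (1) implies that $\K$ has many universal models, and hence it implies (2), (3) and (5). Clearly (2) implies (1) and (5) implies (4). By Fact \ref{lim}, (4) implies (1).

Finally, assume (3), and take a generic $E\in\K_{\ge\rho}$. Hypothesis \ref{hyp} holds by Proposition \ref{cocone}(2). By Corollary \ref{univ}, there is a universal model in every $\lambda=\lambda^{\rho_E}$. Since $\rho_E\ge\rho$, this gives (1).
\end{proof}

\begin{cor}\label{describe}
Assume the conditions of Theorem \ref{main}. There are $E\in\K$ and, for each $\lambda=\lambda^\rho$, a module $G_\lambda$ such that every $(\lambda,\sigma)$-limit model $M$ satisfies:
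\begin{enumerate}
\item If $\cf(\sigma)>\rho$, then $M\cong E\oplus G_\lambda$.
\item If $\cf(\sigma)=\omega$, then $M\cong E\oplus G_\lambda^{(\omega)}$.
\item $M$ is an absolute retract if and only if $M\cong E\oplus G_\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{limits} to the model $E$ used to define $\rho(\K)$.
\end{proof}

\begin{cor}\label{gch}
Assume GCH. If $\K$ has a universal model in one regular cardinal above $\rho$, then it has a universal model in every cardinal above $\rho$.
\end{cor}
\begin{proof}
Under GCH, a regular $\lambda>\rho$ satisfies $\lambda^\rho=\lambda$, and a singular $\lambda>\rho$ satisfies $\mu^\rho<\lambda$ for all $\mu<\lambda$.
\end{proof}

By Proposition \ref{cocone}(3) and Corollary \ref{genret}, the conditions of Theorem \ref{main} hold whenever $\K$ has amalgamation, joint embedding and arbitrarily large models. When the conditions fail, universal models can still occur. The next result uses the special model argument, as in \cite{grsh,shu}.

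\begin{theorem}\label{cofomega}
If $\K_{>2^\nu}$ is nonempty and has joint embedding, then $\K$ has a universal model in every sufficiently large strong limit cardinal of countable cofinality.
\end{theorem}
\begin{proof}
Fix a generic $E\in\K_{>2^\nu}$, and let $\lambda>|E|$ be such a cardinal. Write $\lambda=\sup_n\lambda_n$, where the $\lambda_n<\lambda$ increase and $\lambda_n^{2^\nu}=\lambda_n\ge|E|$.

We build a $\lea$-chain $(U_n)_{n<\omega}$ of models of size less than $\lambda$, with $U_0=E$. Given $U_n$, consider the pairs $(A,B)$ such that $E\lea A\lea U_n$, $A$ is $\theta$-pure in $B$, $E$ absorbs $B/A$, and $|B|\le\lambda_{n+1}$. Up to isomorphism over $A$ there are fewer than $\lambda$ of them. Take the corresponding pushouts one after another, with unions at limits. By Lemma \ref{push}, this produces a $\K$-extension $U_{n+1}$ into which each such $B$ has a $\K$-embedding over $A$.

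Given $M\in\K_\lambda$, we may assume that $M$ and $E$ are strong submodels of a closed model $N$. Choose increasing $A_n\sqsubseteq_\nu N$ with $A_0=E$, $|A_n|\le\lambda_n$ and $M\subseteq\bigcup A_n$. The module $A_{n+1}/A_n$ is $\theta$-pure in $N/A_n$, which is a $\theta$-pure quotient of $N/E$. So $E$ absorbs it. We thus obtain increasing $\K$-embeddings $A_n\to U_n$ over $E$. Since $M\lea\bigcup A_n$, the model $\bigcup U_n$ is universal.
\end{proof}

Consequently, every AEC of modules falls into exactly one of three cases.
\begin{enumerate}
\item[(i)] There is no universal model in any sufficiently large cardinal.
\item[(ii)] There are universal models in all sufficiently large strong limit cardinals of countable cofinality, but in no $\lambda=\lambda^\rho$.
\item[(iii)] The conditions of Theorem \ref{main} hold.
\end{enumerate}
Indeed, if the hypothesis of Theorem \ref{cofomega} fails, then (i) holds by Corollary \ref{large}. In case (ii) we have not determined what happens in the remaining cardinals.

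\begin{question}
Is there an explicit bound on $\rho$ in terms of $\kappa$, in ZFC or under $V=L$?
\end{question}

\section{Finitely Butler groups}

A \emph{Butler group} is a pure subgroup of a finite direct sum of torsion-free groups of rank one. A torsion-free abelian group is \emph{finitely Butler} if its pure subgroups of finite rank are Butler groups. With pure embeddings, these groups form an AEC $\K^{B_0}$ that is closed under direct sums \cite[\S5]{maz}. We show that it falls into case (ii). Part (1) below is the analogue of Shelah's result on $\aleph_1$-free groups mentioned in the introduction.

\begin{theorem}\
\begin{enumerate}
\item $\K^{B_0}$ fails amalgamation and has no universal model in any $\lambda=\lambda^{\aleph_0}$.
\item $\K^{B_0}$ has no limit model in any cardinal.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Fix a prime $p$ and an irrational $p$-adic integer $\pi=\sum_k\pi_kp^k$, with $\pi_k\in\Z$. Let $B$ be free on $w,y_0,y_1,\dots$, and put $x_k=y_k-py_{k+1}$. The group $D_n=\langle w,x_0,\dots,x_{n-1}\rangle$ is a direct summand of $B$ with free quotient. Define an automorphism of $D=\bigcup D_n$ by $\tau(w)=w$ and $\tau(x_k)=x_k+\pi_kw$.

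\underline{Claim}: If $U$ is finitely Butler, there are no homomorphisms $g,g':B\to U$ with $g'$ a pure embedding and $g'\rest D=g\tau$.

\underline{Proof of Claim}: Otherwise put $v=g'(w)=g(w)$ and $u=g'(y_0)-g(y_0)$. Then $v\notin pU$. Since $y_0=\sum_{k<n}p^kx_k+p^ny_n$, we have
\[u\equiv\Bigl(\sum_{k<n}\pi_kp^k\Bigr)v\pmod{p^nU}\qquad\text{for all }n.\]
The pure closure of $\langle u,v\rangle$ is pure in a finite direct sum of rank one groups. In one of these groups $C$, the coordinate of $v$ is not divisible by $p$. Identify $C$ with a subgroup of $\mathbb Q$ so that this coordinate is $1$. Then $C\subseteq\Z_{(p)}$, and the congruences say that the coordinate of $u$ equals $\pi$. This contradicts the irrationality of $\pi$. $\dagger_{\text{Claim}}$

So the inclusion $D\to B$ and its composite with $\tau$ cannot be amalgamated.

Now let $U\in\K^{B_0}_\lambda$ with $\lambda=\lambda^{\aleph_0}$, and take $T$ from Lemma \ref{box}. Each $T_s$ is free and is a direct summand of the larger ones. Hence $T\in\K^{B_0}_\lambda$ and the $e_\eta$ are pure. By Lemma \ref{box}(3) and the Claim, $T$ has no pure embedding into $U$.

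(2) By (1) and Fact \ref{lim}, we may assume $\lambda<\lambda^{\aleph_0}$. Suppose that $M_0,M_1,M_2$ have size $\lambda$ and that each is universal over the preceding one. Then $M_1$ contains pure copies of $\Z^{(\lambda)}$ and of all rank one groups. There are $2^{\aleph_0}$ non-isomorphic rank one groups, so $\lambda\ge2^{\aleph_0}$. Let $\{z_t:t\in\lambda^{<\omega}\}$ be a basis of a pure free subgroup of $M_1$.

For $\eta\in\lambda^\omega$, put $s_\eta=\sum_np^nz_{\eta\rest n}$ in the $p$-adic completion of $M_1$. By purity, these elements are distinct. There are $\lambda$ pure subgroups $H\subseteq M_1$ of finite rank, and the image of each has a closure of size at most $2^{\aleph_0}$ in the completion. So for $\lambda^{\aleph_0}$ many $\eta$, the element $s_\eta$ lies in none of these closures.

For such an $\eta$, form $P_\eta$ by adjoining to $M_1$ elements $y_n$ with $y_n-py_{n+1}=z_{\eta\rest n}$. Then $P_\eta/M_1\cong\Z[1/p]$, so $P_\eta$ is torsion-free and $M_1$ is pure in it. Every finite rank subgroup of $P_\eta$ lies in the pure closure $H'$ of $H+\Z y_0$ for some $H$ as above. The quotient $H'/H$ is a subgroup of $\Z[1/p]$ containing $1$. If it were all of $\Z[1/p]$, then for each $n$ the element $y_0$ would be congruent modulo $p^nP_\eta$ to a member of $H$. That would put $s_\eta$ in the closure of $H$. So $H'/H$ is cyclic, and $H'\cong H\oplus\Z$ is a Butler group. Hence $P_\eta\in\K^{B_0}_\lambda$.

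Each of these groups $P_\eta$ embeds into $M_2$ over $M_1$. Since $M_1$ is pure in $M_2$, the image of $y_0$ determines $s_\eta$. Therefore $|M_2|\ge\lambda^{\aleph_0}>\lambda$, a contradiction.
\end{proof}

\end{document}
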